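\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Well-posedness and Magnus formulas for non-autonomous linear evolution equations under conditions on iterated commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that a stable family of semigroup generators $A(t)$ defines a well-posed evolution equation if its $k$-fold commutators, applied to the vectors of a dense subspace, are continuous in time and of size $O(\varepsilon^k k!)$ for every $\varepsilon>0$. This extends theorems of Schmid, in which the commutators of some fixed order $p$ are scalar. The statement becomes false if the bound is only required for some $\varepsilon$ depending on the vector. We also treat the problem, left open by Schmid, of representation formulas for $p\ge2$. For group generators that are stable in both time directions, in particular for skew self-adjoint ones, the formulas of Magnus and Wilcox hold for every $p$. For contraction semigroup generators they can fail when $p=2$. Under a dense range condition, they hold whenever their exponents extend to generators. We apply the results to nonlinear perturbations of Segal field operators.
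\end{abstract}

{\small \noindent \emph{2020 Mathematics Subject Classification:} 47D06 (primary), 34G10, 22E25 (secondary)\\
\emph{Key words and phrases:} non-autonomous evolution equations, iterated commutators, Magnus expansion for unbounded operators}

\section{Introduction}

We study the initial value problems
\begin{align} \label{ivp}
x' = A(t)x \quad (t \in [s,1]), \qquad x(s) = y,
\end{align}
for a family of semigroup generators $A(t)$ that is stable in a Banach space $X$. The general theory~\cite{Kato} needs stability in a second space as well, and more regularity in time than strong continuity. For commuting generators both requirements can be dropped, as shown by Goldstein~\cite{Goldstein} and by Nickel and Schnaubelt~\cite{NS}. Schmid~\cite[Theorems~2.1 and~2.3]{Schmid} extended this to families for which the commutators
\begin{align} \label{formal}
C^{(k)}(t_0,\dots,t_k) = \big[ \dots [A(t_0),A(t_1)], \dots, A(t_k) \big]
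\end{align}
are strongly continuous on a dense subspace and are scalar for some $k=p$. For $p=1$ he also expressed the evolution as an exponential. He left open whether such formulas exist for $p \ge 2$. We improve both parts of his result.

First, the sequence~\eqref{formal} need not terminate. It suffices for well-posedness that
\begin{align} \label{growth}
\Big( \sup_{t_0,\dots,t_k} \big\| C^{(k)}(t_0,\dots,t_k)y \big\| \Big)^{1/k} = o(k) \qquad (k \to \infty)
\end{align}
for a dense set of vectors $y$, with the same kind of stability and continuity assumptions as in~\cite{Schmid} (Theorem~\ref{thm:wp}). One cannot replace $o(k)$ by $O(k)$. In that case there may be no global classical solution with nonzero initial value, even for skew self-adjoint $A(t)$ (Proposition~\ref{prop:sharp}).

Second, let the $p$-fold commutators be scalar. For group generators that are stable in both time directions we prove the Magnus formula
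\begin{gather}
U(t,s) = e^{\ol{\Omega_1 + \dots + \Omega_{p+1}}}, \label{magnus} \\
\Omega_k y = \frac{1}{k \cdot k!} \int_{[s,t]^k} (-1)^{a} \, a! \, (k-1-a)! \; C^{(k-1)}(\tau_1,\dots,\tau_k)y \, d\ul\tau, \label{omega}
\end{gather}
where $a = a(\ul\tau)$ counts the indices $i$ with $\tau_i<\tau_{i+1}$. That the closure exists and is a generator is part of the conclusion. We obtain product formulas of Zassenhaus type at the same time, and a conditional version for semigroups (Theorem~\ref{thm:rep}). Some condition is necessary for semigroups: when $p=2$, the exponent in~\eqref{magnus} may have no extension that is a generator (Proposition~\ref{prop:fail}).

For bounded operators these formulas go back to Magnus~\cite{Magnus} and Wilcox~\cite{Wilcox}, and the coefficients in~\eqref{omega} are those of~\cite{MP,Strichartz}. For nilpotent families of vector fields see~\cite[Section~5.2]{BLM}. For unbounded Hamiltonians, Burgarth, Hillier, Lonigro and Richter~\cite{BHLR} recently justified truncations of the Magnus series as high-frequency approximations. Closest to our generation statement are the results of Jorgensen and Moore~\cite{JM} on finite-dimensional operator Lie algebras and of Di Giorgio and ter Elst~\cite{DtE} on finitely many group generators with vanishing higher commutators. In our situation the $A(t)$ may generate an infinite-dimensional Lie algebra, and the $\Omega_k$ are not finite combinations of commutators.

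The proof of well-posedness follows Schmid's method of moving $A(r)$ through the product approximants. We add a loss-of-radius estimate of the kind familiar from~\cite{Nelson,Ovs}. The new idea in the proof of~\eqref{magnus} is to fix $s$ and $t$ and to vary a coupling constant. If $U^\lambda$ is the evolution for $\lambda A$, then the products $U^{\lambda_1}(t,s) \dotsb U^{\lambda_L}(t,s)$ are governed by a finite-dimensional nilpotent Lie group, whose Lie algebra contains all the Magnus terms.

Section~2.1 contains the well-posedness theorem and Section~2.2 the representation formulas, each followed by its counterexample. Section~2.3 relates them to earlier results. Section~3 gives an application to field operators.

\section{Abstract well-posedness and representation results}

Let $X$ be a complex Banach space, $I := [0,1]$ and $\Delta := \{(s,t) \in I^2 : s \le t\}$. Every $A(t)$, $t\in I$, is assumed to generate a strongly continuous semigroup on $X$. The family $A$ is \emph{stable} if there are $M \ge 1$ and $\omega \ge 0$ with
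\[
\norm{e^{A(t_n)s_n} \dotsb e^{A(t_1)s_1}} \le M e^{\omega(s_1+\dots+s_n)} \qquad (t_1 \le \dots \le t_n, \ s_i \ge 0).
\]
As in~\cite{Schmid}, an \emph{evolution system for $A$ on} a dense subspace $Y \subset \bigcap_t D(A(t))$ is a family of bounded operators $U(t,s)$, $(s,t) \in \Delta$, with the following properties.
\begin{itemize}
\item[(E1)] $U$ is strongly continuous and $U(t,s)U(s,r) = U(t,r)$.
\item[(E2)] For $y \in Y$ and $s<1$, the map $t \mapsto U(t,s)y$ takes values in $Y$ and is a continuously differentiable solution of~\eqref{ivp}.
\end{itemize}
There is at most one such family~\cite[Section~2]{Schmid}. We use two standard facts about a generator $G$~\cite{EN}. A classical solution of $u'=Gu$ equals $e^{Gr}u(0)$. A dense subspace of $X$ that lies in $D(G)$ and is invariant under the semigroup is a core for $G$.

To give a meaning to~\eqref{formal}, consider closed operators $C^{(k)}(\ul r)$, for $k \ge 0$ and $\ul r \in I^{k+1}$, with $C^{(0)} = A$. Let $\Yo$ be the space of all $y$ that lie in all their domains and for which every map $\ul r \mapsto C^{(k)}(\ul r)y$ is continuous. For $y \in \Yo$ put
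\[
m_k(y) := \max_{\ul r \in I^{k+1}} \big\| C^{(k)}(\ul r)y \big\|, \qquad f_y(h) := \sum_{k=0}^\infty m_k(y) \frac{h^k}{k!},
\]
and let $R(y) \in [0,\infty]$ be the radius of convergence of $f_y$. Thus~\eqref{growth} means $R(y)=\infty$, and its analogue with $O(k)$ means $R(y)>0$. We call $(C^{(k)})$ a \emph{commutator family} for $A$ if
\begin{align} \label{rel}
C^{(k)}(\ul r) \, e^{A(t)\tau} y = e^{A(t)\tau} \sum_{j=0}^\infty \frac{\tau^j}{j!} \, C^{(k+j)}(\ul r,t,\dots,t)y \qquad (y \in \Yo, \ 0 \le \tau < R(y))
\end{align}
for all $k$, $\ul r$ and $t$. Such identities always include the assertion that the left side is defined.

The hypotheses of~\cite[Theorems~2.1 and~2.3]{Schmid} provide a stable $A$ and a commutator family in which $C^{(p)}=\mu$ is scalar, $C^{(k)}=0$ for $k>p$, and $\Yo$ is dense. In that case $R(y)=\infty$ for all $y \in \Yo$.

\subsection{Commutators of subfactorial growth}

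We use the usual product approximants. Put $r_n(\tau) := \lfloor n\tau \rfloor /n$ and
\[
U_n(t,s) := e^{A((n-1)/n)h_{n-1}} \dotsb e^{A(0)h_0}, \qquad h_j := \big| [s,t] \cap [j/n,(j+1)/n) \big|.
\]
We write $\Delta_j(t,s) := \{ \ul\tau\in I^j : t \ge \tau_1 \ge \dots \ge \tau_j \ge s \}$.

\begin{thm} \label{thm:wp}
Suppose that $A$ is stable and has a commutator family such that
\[
Y_R := \{ y \in \Yo : R(y) \ge R \}
\]
is dense in $X$ for some $R \in (0,\infty]$. Then $U_n(t,s)$ converges strongly, uniformly on $\Delta$, to a family $U(t,s)$ satisfying (E1). For $y \in \Yo$ the map $t \mapsto U(t,s)y$ is a continuously differentiable solution of~\eqref{ivp} as long as $t-s<R(y)$, and for these $t$
\[
U(t,s)y \in \Yo, \qquad R(U(t,s)y) \ge R(y)-(t-s).
\]
In particular, if $Y_\infty$ is dense, then $U$ is the unique evolution system for $A$ on $Y_\infty$.
\end{thm}

\begin{proof}
\emph{First step: moving commutators through products.} Let $y \in \Yo$ and $0 \le h<R(y)$. Suppose that $P$ is a bounded operator and that $\nu_j$ are positive measures on $I^j$ of mass $h^j/j!$ such that
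\begin{align} \label{central}
C^{(k)}(\ul r) P y = P \sum_{j=0}^\infty \int C^{(k+j)}(\ul r,\ul\tau)y \, d\nu_j(\ul\tau) \qquad (k \ge 0, \ \ul r \in I^{k+1}).
\end{align}
The series converges uniformly in $\ul r$, so $Py \in \Yo$ and $m_k(Py) \le \norm{P} f_y^{(k)}(h)$. Taylor's formula gives $f_{Py}(h') \le \norm{P} f_y(h+h')$ for $h'\ge0$, and hence
\begin{align} \label{loss}
R(Py) \ge R(y)-h.
\end{align}
If $\tau\ge0$ and $h+\tau<R(y)$, we may therefore apply~\eqref{rel} to $Py$ and insert~\eqref{central}. The resulting double series converges absolutely. Thus~\eqref{central} holds for $e^{A(t)\tau}P$ with the measures
\[
\nu_l' = \sum_{i+j=l} \frac{\tau^i}{i!} \, \delta_t^{\otimes i} \otimes \nu_j,
\]
which have mass $(h+\tau)^l/l!$. By induction on the number of factors, \eqref{central} holds for $P=U_n(t,s)$ whenever $t-s<R(y)$. The measure $\nu_j$ is then the image of Lebesgue measure on $\Delta_j(t,s)$ under coordinatewise application of $r_n$.
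\smallskip

\emph{Second step: convergence.} The $U_n$ satisfy (E1) and are bounded by $K := Me^\omega$. Fix $h\in(0,R)$ and $y \in Y_R$. Let $\epsilon_j$ be the modulus of continuity of $C^{(j)}(\cdot)y$ for the maximum norm on $I^{j+1}$. Since $\epsilon_j \le 2m_j(y)$, dominated convergence gives
\[
\epsilon(\delta) := \sum_{j=0}^\infty \epsilon_j(\delta) \frac{h^j}{j!} \longrightarrow 0 \qquad (\delta \searrow 0).
\]
Let $t-s \le h$. By the first step, $U_n(\tau,s)y \in \Yo$ for $\tau \in [s,t]$. So the continuous map $\tau \mapsto U_m(t,\tau)U_n(\tau,s)y$ has, outside a finite set, the derivative
\[
U_m(t,\tau) \big( A(r_n(\tau)) - A(r_m(\tau)) \big) U_n(\tau,s)y.
\]
Using~\eqref{central} with $k=0$ we obtain
\begin{align} \label{cauchy}
\norm{U_n(t,s)y - U_m(t,s)y} \le K^2 \, \epsilon(1/n+1/m).
\end{align}
As $Y_R$ is dense, $U_n(t,s)$ converges strongly, uniformly for $t-s \le h$. Dividing $[s,t]$ into $\lceil 1/h \rceil$ equal parts gives uniform strong convergence on $\Delta$. The limit $U$ satisfies (E1).

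We note for later use that~\eqref{cauchy} remains true if $r_m$ rounds up instead of down. The approximants built from right endpoints therefore have the same limit.
\smallskip

\emph{Third step: the differential equation.} Let $y \in \Yo$ and $t-s<R(y)$. Take $P=U_n(t,s)$ in~\eqref{central} and let $n \to \infty$. The right side converges by dominated convergence. Since $C^{(k)}(\ul r)$ is closed, \eqref{central} holds for $P=U(t,s)$, with $\nu_j$ equal to Lebesgue measure on $\Delta_j(t,s)$. Hence $U(t,s)y \in \Yo$, and~\eqref{loss} is the asserted bound on the radius.

The case $k=0$ of these identities shows that $A(r_n(\tau))U_n(\tau,s)y$ converges boundedly on $[s,t]$ to $A(\tau)U(\tau,s)y$, and that this limit is continuous in $\tau$. Passing to the limit in $U_n(t,s)y = y+\int_s^t A(r_n(\tau))U_n(\tau,s)y \, d\tau$ yields
\[
U(t,s)y = y + \int_s^t A(\tau)U(\tau,s)y \, d\tau.
\]
Finally, $Y_\infty$ is invariant under $U(t,s)$ by~\eqref{loss}, which gives the last assertion.
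\end{proof}

The radius $R$ in the theorem cannot be allowed to depend on the vector. In particular, $O(k)$ does not suffice in~\eqref{growth}.

\begin{prop} \label{prop:sharp}
There are skew self-adjoint operators $A(t)$ in $L^2(0,1)$ with a commutator family such that $\{y \in \Yo : R(y)>0\}$ is dense, but~\eqref{ivp} with $s=0$ has no continuously differentiable solution on $[0,1]$ unless $y=0$.
\end{prop}

\begin{proof}
Let $\partial$ be the derivative on $\{ y \in H^1(0,1) : y(0)=y(1) \}$ and put $A(t) := e^{-it/x} \, \partial \, e^{it/x}$. For $k \ge 1$ let $C^{(k)}(t_0,\dots,t_k)$ be the maximal operator of multiplication by
\[
i(t_1-t_0) \, (k+1)! \; x^{-k-2}.
\]
Then $C_c^\infty(0,1) \subset \Yo$, and $R(y) = \inf \operatorname{supp} y$ for $0 \ne y \in \Yo$.

To check~\eqref{rel}, let $0\ne y \in \Yo$ and $0 \le \tau<R(y)$. Then $y \in H^1$ vanishes near $0$ and hence at $1$. Extending $y$ by zero, we have
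\[
(e^{A(t)\tau}y)(x) = e^{it/(x+\tau) - it/x} \, y(x+\tau).
\]
This is again an $H^1$ function vanishing near $0$ and at $1$. Such functions lie in all the domains, and $A(r) = A(t) + i(t-r)x^{-2}$ on them. Moreover $A(t)$ commutes with $e^{A(t)\tau}$, and $x^{-k-2} e^{A(t)\tau}y = e^{A(t)\tau}(x-\tau)^{-k-2}y$. So~\eqref{rel} follows for every $k \ge 0$ from the expansion
\[
(k+1)! \, (x-\tau)^{-k-2} = \sum_{j=0}^\infty \frac{\tau^j}{j!} (k+j+1)! \, x^{-k-j-2},
\]
which converges uniformly on the support of $y$.

Now let $u$ be a continuously differentiable solution on $[0,1]$ with $u(0)=y$. Then $v(t) := e^{it/x}u(t)$ belongs to $H^1(0,1) \subset C[0,1]$ for every $t$, and $\partial_t v = \partial_x v + iv/x$ in the sense of distributions. Hence $w := x^i v \in C(I,L^2)$ satisfies $\partial_t w = \partial_x w$, so that
\[
v(t,x) = x^{-i} (x+t)^i \, y(x+t) \qquad (0<t<1, \ 0<x<1-t).
\]
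As $x \searrow 0$, both $v(t,x)$ and $(x+t)^i y(x+t)$ converge, while $x^{-i}$ does not. This forces $y(t)=0$ for all $t \in (0,1)$.
\end{proof}

\subsection{Representation formulas for scalar $p$-fold commutators}

In this subsection $C^{(k)}=0$ on $X$ for all $k \ge q$. Scalar $p$-fold commutators are covered by $q=p+1$. We first describe the algebra in which the formal identities of Magnus and Wilcox hold.

Let $\cM_k$ be the space of finite real Borel measures on $I^k$, with $\cM_0=\R$. We make $\cM := \cM_0 \oplus \dots \oplus \cM_q$ an algebra under the tensor product, discarding terms of degree greater than $q$. We write $w_k$ for the component of $w$ in $\cM_k$ and put $\cM_+ := \{w : w_0=0\}$. Then $\exp : \cM_+ \to 1+\cM_+$ and its inverse $\log$ are polynomials. The Dynkin map $\ell : \cM_+ \to \cM_+$ acts on $\cM_k$ as the signed sum of coordinate permutations for which
\[
\ell(\delta_{t_1} \dotsb \delta_{t_k}) = \big[ \dots [\delta_{t_1},\delta_{t_2}], \dots, \delta_{t_k} \big].
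\]
Put $\cL := \{ v \in \cM_+ : \ell v_k = k v_k \text{ for all } k \}$. By the Dynkin--Specht--Wever theorem~\cite[Chapter~1]{Reu}, the finitely supported elements of $\cL$ are exactly the Lie polynomials in the $\delta_t$. For finitely supported measures this gives
\begin{align} \label{dynkin}
\ell(\cM_+) = \cL, \qquad [\cL,\cL] \subset \cL, \qquad \ell(wv) = [\ell w,v] \quad (w \in \cM_+, \ v \in \cL).
\end{align}
Let $w^{(n)}$ denote the image of $w$ under coordinatewise application of $r_n$. The map $w \mapsto w^{(n)}$ is an algebra homomorphism commuting with $\ell$, and $w^{(n)} \to w$ weakly. Hence~\eqref{dynkin} holds for all measures. Consequently $\exp\cL$ is a group, by the Campbell--Baker--Hausdorff theorem, and
\begin{align} \label{conj}
\ell(w\gamma) = \gamma^{-1} (\ell w) \gamma \qquad (w \in \cM_+, \ \gamma \in \exp\cL).
\end{align}
For $w \in \cM_+$ and $v \in \cL$ we define operators with domain $\Yo$ by
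\[
C(w)y := \sum_{k=1}^q \int C^{(k-1)}(\ul\tau)y \, dw_k(\ul\tau), \qquad \pi(v) := \sum_{k=1}^q \frac1k \, C(v_k).
\]
By uniform continuity, $C(w^{(n)})y \to C(w)y$.

Fix $s<t$. Let $S_k$ be Lebesgue measure on $\Delta_k(t,s)$ and, following Chen~\cite{Chen}, put
\[
g_\lambda := 1 + \lambda S_1 + \dots + \lambda^q S_q, \qquad g := 1+S_1+\dots+S_q, \qquad z := \log g.
\]
Here the index $\lambda\ge0$ is a parameter, not a degree. With $h_j$ as in Section~2.1,
\begin{align} \label{gn}
g_\lambda^{(n)} = e^{\lambda h_{n-1} \delta_{(n-1)/n}} \dotsb e^{\lambda h_0 \delta_0}.
\end{align}
Thus $z^{(n)} \in \cL$ for all $n$, and so $z \in \cL$. Let $\fn \subset \cL$ be the Lie algebra generated by $z_1,\dots,z_q$. It is nilpotent and finite-dimensional, and $g_\lambda = \exp \sum_k \lambda^k z_k$ lies in the Lie group $\exp\fn$.

The operator $\Omega_k := \pi(z_k)$ is given by~\eqref{omega}. Indeed, at a point of $[s,t]^k$ with distinct coordinates, $S_{k_1} \dotsb S_{k_m}$ has density $1$ if all $a$ ascents lie at the $m-1$ block boundaries, and density $0$ otherwise. So $z_k$ has density
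\[
\sum_{j=0}^{k-1-a} \binom{k-1-a}{j} \frac{(-1)^{a+j}}{a+j+1} = (-1)^a \int_0^1 x^a(1-x)^{k-1-a} \, dx = (-1)^a \frac{a! \, (k-1-a)!}{k!}.
\]
Wilcox's factorization is $g = e^{x_1} \dotsb e^{x_q}$, where $x_k \in \fn$ is defined recursively as the component of degree $k$ of $\log(e^{-x_{k-1}} \dotsb e^{-x_1}g)$. In particular $x_1=z_1$ and $x_2=z_2$.

\begin{thm} \label{thm:rep}
Suppose that $A$ is stable and has a commutator family such that $C^{(k)}=0$ for $k \ge q$ and $\Yo$ is dense. Let $U$ and $U^\lambda$, $\lambda>0$, be the evolution systems for $A$ and $\lambda A$ on $\Yo$. Fix $s<t$ and any factorization $g = e^{u_1} \dotsb e^{u_m}$ with $u_1,\dots,u_m \in \fn$.
\begin{itemize}
\item[(i)] Suppose that every $A(\tau)$ generates a group and that $-A(1-\cdot)$ is stable too. Then $\pi(v)$ is closable for every $v \in \fn$, its closure generates a strongly continuous group, and
\[
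U(t,s) = e^{\ol{\pi(u_1)}} \dotsb e^{\ol{\pi(u_m)}}.
\]
In particular,
\[
U(t,s) = e^{\ol{\Omega_1+\dots+\Omega_q}} = e^{\ol{\pi(x_1)}} \dotsb e^{\ol{\pi(x_q)}}.
\]
If the $A(\tau)$ are skew self-adjoint in a Hilbert space, then so are the $\ol{\pi(v)}$.
\item[(ii)] In the general case, suppose that each $\pi(u_i)$ has an extension $G_i$ generating a strongly continuous semigroup. Then
\[
U(t,s) \, Q = e^{G_1} \dotsb e^{G_m} Q
\]
for some finite product $Q$ of operators $U^\lambda(t,s)$, $\lambda>0$. If these operators have dense range, then $U(t,s) = e^{G_1} \dotsb e^{G_m}$.
\end{itemize}
\end{thm}

\begin{proof}
The family $\lambda A$ is stable and has the commutator family $(\lambda^{k+1}C^{(k)})$, so $U^\lambda$ exists by Theorem~\ref{thm:wp}. We abbreviate $U^\lambda := U^\lambda(t,s)$ and put $U^0:=1$. By the proof of that theorem, $\Yo$ is invariant under $e^{A(r)\tau}$ and $U^\lambda$. Integrating~\eqref{rel} and~\eqref{central} against $w \in \cM_+$ gives, on $\Yo$,
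\begin{align} \label{relw}
C(w) \, e^{A(r)\tau} = e^{A(r)\tau} \, C(w e^{\tau\delta_r}), \qquad C(w) \, U^\lambda = U^\lambda \, C(w g_\lambda) \qquad (\tau,\lambda\ge0).
\end{align}
We prove (ii) in four steps, and (i) in two more.
\smallskip

\emph{First step: the $C^{(k)}$ satisfy the identities of Lie brackets.} We claim that
\begin{align} \label{lie}
C(w) = \pi(\ell w) \qquad (w \in \cM_+).
\end{align}
This needs proof because the $A(r)$ need not map $\Yo$ into itself. We use a dual form of G\aa rding's smoothing~\cite{Garding}. By integration it suffices to treat $w = \delta_{t_1} \dotsb \delta_{t_k}$. So fix a finite set $F \subset I$, and let $\cT \subset \cM_+$ be the finite-dimensional span of such monomials with all $t_i \in F$. For $\ul t \in F^L$ and $\xi \in (0,\infty)^L$ put
\begin{gather}
P(\xi) := e^{A(t_1)\xi_1} \dotsb e^{A(t_L)\xi_L}, \qquad \gamma(\xi) := e^{\xi_1\delta_{t_1}} \dotsb e^{\xi_L\delta_{t_L}}, \label{word} \\
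b_j(\xi) := \delta_{t_j} e^{\xi_{j+1}\delta_{t_{j+1}}} \dotsb e^{\xi_L\delta_{t_L}} \in \cT. \notag
\end{gather}
By~\eqref{relw}, $\partial_j P(\xi)y = P(\xi) C(b_j(\xi))y$ for $y \in \Yo$.

Choose $L,\ul t,\xi$ so that the span $W$ of the $b_j(\xi)$ has maximal dimension. Adding factors on the left of~\eqref{word} keeps these vectors and adds new ones. By maximality, $W$ therefore contains
\[
\delta_{t_1'} e^{\xi_2'\delta_{t_2'}} \dotsb e^{\xi_k'\delta_{t_k'}} \gamma(\xi) \qquad (t_i' \in F, \ \xi_i'>0).
\]
Taking the coefficient of $\xi_2' \dotsb \xi_k'$, we get $W \supset \cT\gamma(\xi) = \cT$. Keep this $\ul t$. Since the $b_j$ are polynomials, they span $\cT$ for all $\xi$ in a dense open subset $O$ of $(0,\infty)^L$. Every $w \in \cT$ can thus be written as $w = \sum_j c_j(\xi) b_j(\xi)$ with $c_j \in C^\infty(O)$.

Let $\mathcal Z \subset X^*$ be the span of the functionals
\[
\phi_{\chi,x^*}(x) := \int_O \chi(\xi) \, x^*(P(\xi)x) \, d\xi \qquad (\chi \in C_c^\infty(O), \ x^* \in X^*).
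\]
It separates the points of $X$ because $0 \in \ol O$. Integration by parts gives $\phi_{\chi,x^*}(C(w)y) = \phi_{\tilde\chi,x^*}(y)$ with $\tilde\chi = -\sum_j \partial_j(c_j\chi)$. As $\Yo$ is dense, there is a unique linear map $\Lambda(w)$ of $\mathcal Z$ into itself, written on the right, such that
\[
(\phi\Lambda(w))(y) = \phi(C(w)y) \qquad (\phi \in \mathcal Z, \ y \in \Yo).
\]
For $r \in F$ we have
\[
\phi(e^{A(r)\tau}x) = \phi(x) + \int_0^\tau (\phi\Lambda(\delta_r))(e^{A(r)\sigma}x) \, d\sigma,
\]
first for $x \in \Yo$ and then by density for all $x \in X$. So we can apply $\phi$ to the first identity in~\eqref{relw} and differentiate at $\tau=0$. The result is
\[
\Lambda(w)\Lambda(\delta_r) = \Lambda(\delta_r)\Lambda(w) + \Lambda(w\delta_r).
\]
By induction $\Lambda = H \circ \ell$ on $\cT$, where $H$ is the linear map with $H(\delta_{t_1} \dotsb \delta_{t_k}) = \Lambda(\delta_{t_1}) \dotsb \Lambda(\delta_{t_k})$ for $k\le q$. For $w$ of degree $k$ we have $\ell^2 w = k\,\ell w$, hence $\Lambda(\ell w) = k\Lambda(w)$. Since $\mathcal Z$ separates points, $C(\ell w) = kC(w)$, which is~\eqref{lie}.
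\smallskip

\emph{Second step: adapted pairs.} Consider a strongly continuous family $P$ of bounded operators and a smooth map $\gamma$ into $\exp\cL$, both defined on an interval or a finite-dimensional manifold. We call $(P,\gamma)$ \emph{adapted} if $P\Yo \subset \Yo$ and if, for $y \in \Yo$ and $v \in \cL$, the map $Py$ is continuously differentiable and
\begin{align} \label{adapted}
\pi(v) P y = P \, \pi(\gamma^{-1}v\gamma)y, \qquad d(Py) = P \, \pi(\gamma^{-1}d\gamma)y.
\end{align}
Smooth reparametrizations of adapted pairs are adapted. So are pointwise products, since
\[
d(P_1P_2y) = P_1\pi(\gamma_1^{-1}d\gamma_1)P_2y + P_1P_2\pi(\gamma_2^{-1}d\gamma_2)y = P_1P_2 \, \pi\big( (\gamma_1\gamma_2)^{-1}d(\gamma_1\gamma_2) \big)y.
\]
If $\gamma$ is constant on an interval, then so is $P$.

By~\eqref{conj}, \eqref{relw} and~\eqref{lie}, the pair $\tau \mapsto (e^{A(r)\tau},e^{\tau\delta_r})$ is adapted on $[0,\infty)$, and $(U^\lambda,g_\lambda)$ satisfies the first identity in~\eqref{adapted}. Let $U_n^\lambda$ be the approximants of $U^\lambda$. By~\eqref{gn}, $\lambda\mapsto(U_n^\lambda,g_\lambda^{(n)})$ is a product of adapted pairs. Thus
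\[
U_n^\lambda y = y + \int_0^\lambda U_n^\kappa \, \pi\big( (g_\kappa^{-1}\partial_\kappa g_\kappa)^{(n)} \big)y \, d\kappa \qquad (y \in \Yo).
\]
Since $\norm{U_n^\kappa} \le Me^{\omega\kappa}$, dominated convergence gives the same identity without the index $n$. It shows first that $U^\lambda$ is strongly continuous in $\lambda$, and then that $\lambda \mapsto (U^\lambda,g_\lambda)$ is adapted on $[0,\infty)$.
\smallskip

\emph{Third step: the products of the $g_\lambda$ fill an open subset of $\exp\fn$.} The argument is the accessibility argument of control theory~\cite{Krener}. For $\ul\lambda \in (0,\infty)^L$ put
\[
V(\ul\lambda) := U^{\lambda_1} \dotsb U^{\lambda_L}, \qquad \Phi(\ul\lambda) := g_{\lambda_1} \dotsb g_{\lambda_L}.
\]
The pair $(V,\Phi)$ is adapted. Let $W(\ul\lambda) \subset \fn$ be the range of $\Phi^{-1}d\Phi$ at $\ul\lambda$, and let $E$ be the sum of these spaces over all $L$ and $\ul\lambda$. For concatenated tuples,
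\begin{align} \label{concat}
W(\ul\kappa,\ul\lambda) = \Phi(\ul\lambda)^{-1} W(\ul\kappa) \Phi(\ul\lambda) + W(\ul\lambda).
\end{align}
So $E$ is invariant under the unipotent map $v \mapsto g_\lambda^{-1}vg_\lambda$, and hence under its logarithm $-\sum_k \lambda^k \ad z_k$, for all $\lambda>0$. Therefore $E$ is an ideal of $\fn$. It contains $g_\lambda^{-1}\partial_\lambda g_\lambda$, which equals $\sum_k k\lambda^{k-1}z_k$ modulo $[\fn,\fn]$. Thus $E+[\fn,\fn]=\fn$. The nilpotent Lie algebra $\fn/E$ then equals its derived algebra, so $E=\fn$.

Choose $L$ and $\ul\lambda^0$ such that $W(\ul\lambda^0)$ has maximal dimension. By~\eqref{concat} this space contains $\Phi(\ul\lambda^0)^{-1}E\,\Phi(\ul\lambda^0) = \fn$. Hence $\Phi : (0,\infty)^L \to \exp\fn$ is a submersion at $\ul\lambda^0$.
\smallskip

\emph{Fourth step: proof of (ii).} By the third step there are an open neighborhood $B$ of $1$ in $\exp\fn$ and a smooth map $\sigma : B \to (0,\infty)^L$ with $\Phi(\sigma(\zeta)) = \zeta\,\Phi(\ul\lambda^0)$. We enlarge $B$ by scaling. For $c>0$ let $D_c$ be the automorphism of $\cM$ that multiplies $\cM_k$ by $c^k$. It preserves $\exp\fn$, and $\Phi(c\ul\lambda) = D_c\Phi(\ul\lambda)$. Choose $c$ so large that $D_cB$ contains the compact curves
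\[
g_\lambda^{-1}g \quad (0 \le \lambda \le 1), \qquad e^{ru_i}e^{u_{i+1}} \dotsb e^{u_m} \quad (0 \le r \le 1, \ 1 \le i \le m).
\]
Put $Q(\zeta) := V\big( c\,\sigma(D_{1/c}\zeta) \big)$ and $\zeta_0 := \Phi(c\ul\lambda^0)$. Then $\zeta \mapsto (Q(\zeta),\zeta\zeta_0)$ is adapted on $D_cB$.

The family $\lambda \mapsto U^\lambda Q(g_\lambda^{-1}g)$ forms an adapted pair with the constant $g\zeta_0$, so it is constant on $[0,1]$. This gives
\[
U(t,s) \, Q(1) = Q(g).
\]
Next let $\zeta = e^{u_{i+1}} \dotsb e^{u_m}$ and $y \in \Yo$. The function $\psi(r) := Q(e^{ru_i}\zeta)y$ has values in $\Yo$, and the two identities in~\eqref{adapted} give $\psi' = \pi(u_i)\psi = G_i\psi$ on $[0,1]$. Hence $Q(e^{u_i}\zeta) = e^{G_i}Q(\zeta)$. Applying this for $i=m,\dots,1$ yields
\[
Q(g) = e^{G_1} \dotsb e^{G_m}Q(1).
\]
This proves (ii) with $Q=Q(1)$.
\smallskip

\emph{Fifth step: a generation criterion.} Let $\mathfrak m \subset \cL$ be a finite-dimensional Lie subalgebra. Let $(P,\gamma)$ be adapted on an open subset of $\R^L$, with $\gamma$ taking values in $\exp\mathfrak m$. Suppose that, at some point $\xi^0$, the map $\gamma$ is a submersion and $P_0 := P(\xi^0)$ is invertible. We claim that $\pi(v)$ is closable and $\ol{\pi(v)}$ generates a group for every $v \in \mathfrak m$.

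Choose smooth curves $\xi,\tilde\xi$ on an interval $(-\epsilon,\epsilon)$, equal to $\xi^0$ at $0$, such that $\gamma(\xi(r)) = e^{rv}\gamma(\xi^0)$ and $\gamma(\tilde\xi(r)) = \gamma(\xi^0)e^{rv}$. Put
\[
T(r) := P(\xi(r))P_0^{-1}, \qquad \tilde T(r) := P_0^{-1}P(\tilde\xi(r)).
\]
For $x$ in the dense subspace $P_0\Yo$ and for $y \in \Yo$, \eqref{adapted} gives
\begin{align} \label{TT}
T(r)x \in \Yo, \qquad \frac{d}{dr}T(r)x = \pi(v)T(r)x, \qquad \frac{d}{dr}\tilde T(r)y = \tilde T(r)\pi(v)y.
\end{align}
Hence $\tilde T(a)T(b)x$ is constant on each segment $a+b=\mathrm{const}$ in $(-\epsilon,\epsilon)^2$. It follows that $\tilde T=T$, and that $T(a)T(b)=T(a+b)$ when $|a|,|b|,|a+b|<\epsilon$. So $T$ extends to a strongly continuous group. Its generator $G$ extends $\pi(v)$ by the last identity in~\eqref{TT}.

For $x \in P_0\Yo$ and $0<h<\epsilon$, the first two statements in~\eqref{TT} show that
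\[
\frac1h \int_0^h T(r)x \, dr \in D\big(\ol{\pi(v)}\big), \qquad \ol{\pi(v)} \, \frac1h \int_0^h T(r)x \, dr = \frac{T(h)x-x}{h}.
\]
By closedness this holds for all $x \in X$. Taking $x \in D(G)$ and letting $h \searrow 0$, we find $G=\ol{\pi(v)}$.
\smallskip

\emph{Sixth step: proof of (i).} We first extend~\eqref{rel} to negative times. The pair~\eqref{word} is adapted, $P(\xi)$ is now invertible, and $\gamma^{-1}\partial_j\gamma = \ell b_j$ by~\eqref{conj}. So the fifth step applies at every point of $O$, with $\mathfrak m = \ell(\cT)$. Since $F$ was arbitrary, $\ol{\pi(v)}$ generates a group for every finitely supported $v \in \cL$.

Let $k<q$, $\ul r\in I^{k+1}$, $r \in I$ and $\tau \ge 0$. Let $w\in\cM_{k+1}$ be the Dirac measure at $\ul r$, and put $v := \ell(we^{-\tau\delta_r})$. By~\eqref{relw} and~\eqref{lie}, the generator $e^{-A(r)\tau}\,\ol{\pi(v)}\,e^{A(r)\tau}$ extends the generator $\ol{\pi(\ell w)}$, so the two are equal. Also $\ol{\pi(\ell w)} = \ol{C(w)} \subset C^{(k)}(\ul r)$. Hence
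\[
C^{(k)}(\ul r) \, e^{-A(r)\tau}y = e^{-A(r)\tau} \, C(we^{-\tau\delta_r})y \qquad (y \in \Yo),
\]
which is~\eqref{rel} at time $-\tau$.

Consequently $A^- := -A(1-\cdot)$ has the commutator family $(-1)^{k+1}C^{(k)}(1-t_0,\dots,1-t_k)$, with the same space $\Yo$. The inverse of $U_n^\lambda$ is the approximant for $\lambda A^-$ on $[1-t,1-s]$ built from right endpoints. It is uniformly bounded in $n$, and it converges strongly by the second step of the proof of Theorem~\ref{thm:wp}. Therefore every $U^\lambda$ is invertible.

The fifth step now applies to $(V,\Phi)$ at $\ul\lambda^0$, with $\mathfrak m=\fn$. It gives the generation statement in (i), and the formulas follow from (ii). If the $A(\tau)$ are skew self-adjoint, then the $U^\lambda$ are invertible isometries. The groups $T$ of the fifth step are then unitary.
\end{proof}

For $p=1$ the Magnus exponent is always closable with a generator as its closure~\cite[Theorem~2.1]{Schmid}. This is no longer so for $p=2$, even under the dense range condition of part (ii).

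\begin{prop} \label{prop:fail}
There are contraction semigroup generators $A(t)$ in a Hilbert space that satisfy the hypotheses of~\cite[Theorem~2.3]{Schmid} with $p=2$ and $\mu=0$, and that have the following properties for $(s,t)=(0,1)$. All $U^\lambda(1,0)$ have dense range, but neither the Magnus exponent $\Omega_1+\Omega_2$ nor the Wilcox exponent $\pi(x_2)=\Omega_2$ extends to the generator of a strongly continuous semigroup.
\end{prop}

\begin{proof}
Let $X := L^2((0,\infty)^2)$, with variables $(x,\eta)$. Let $B_1 := \partial_x$ be the generator of the left shift in $x$. Let $B_2$ and $Z$ be multiplication by $-x\eta$ and by $\eta$. Both $B_1$ and $B_2$ generate contraction semigroups commuting with $Z$, and
\[
B_2 e^{B_1\tau} \supset e^{B_1\tau}(B_2+\tau Z), \qquad B_1 e^{B_2\tau} \supset e^{B_2\tau}(B_1-\tau Z).
\]
Choose continuous functions $\alpha,\beta \ge 0$ on $I$ with integral $1$, supported in $[0,1/2]$ and $[1/2,1]$ respectively. Put $A(t) := \alpha(t)B_1$ for $t \le 1/2$ and $A(t) := \beta(t)B_2$ for $t \ge 1/2$. Here the zero multiple of an operator means the zero operator on $X$. The commutation relations hold with
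\[
C^{(1)}(t_0,t_1) = \big( \beta(t_0)\alpha(t_1) - \alpha(t_0)\beta(t_1) \big)Z, \qquad C^{(2)}=0,
\]
and $\Yo = D(B_1) \cap D(B_2) \cap D(Z)$ is dense. The operators $U^\lambda(1,0) = e^{\lambda B_2}e^{\lambda B_1}$ have dense range. On $\Yo$ we have $\Omega_1 = B_1+B_2$ and $\Omega_2 = Z/2$.

Take $0 \ne y \in C_c^\infty((1/2,5/8) \times (n,n+1))$. For $0 \le r \le 1/2$ the function
\[
u(r)(x,\eta) := e^{\eta r(1-r-2x)/2} \, y(x+r,\eta)
\]
lies in $\Yo$ and solves $u' = (\Omega_1+\Omega_2)u$ with $u(0)=y$. On the support of $u(1/2)$ we have $x \le 1/8$, so $\norm{u(1/2)} \ge e^{n/16}\norm{y}$. A generator $G \supset \Omega_1+\Omega_2$ would thus satisfy $\|e^{G/2}\| \ge e^{n/16}$ for every $n$, which is impossible. For $\Omega_2$, use $u(r) = e^{\eta r/2}y$ in the same way.
\end{proof}

\subsection{Some remarks}

1. The case $R=\infty$ of Theorem~\ref{thm:wp} contains the well-posedness assertions of~\cite[Theorems~2.1 and~2.3]{Schmid}, on the same subspace. It also covers every commutator family with exponential bounds $m_k(y) \le c_y^{k+1}$ on a dense set. For example, it includes all strongly continuous families of bounded operators, which the scalar commutator condition does not.
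\smallskip

2. Schmid's formula for $p=1$ follows from the second step in the proof of Theorem~\ref{thm:rep}, without any group or range condition. In that case $q=2$, the element $z_2$ is central, and $\Omega_2 = \frac12 \int_s^t \int_s^\tau \mu(\tau,\sigma) \, d\sigma \, d\tau$ is a scalar. So $T(\lambda) := e^{-\lambda^2\Omega_2}U^\lambda$ forms an adapted pair with $e^{\lambda z_1}$. Hence $T(a)T(b)$ depends only on $a+b$, and $T$ is a semigroup. It leaves $\Yo$ invariant, so its generator is $\ol{\Omega_1}$, and $U(t,s) = e^{\ol{\Omega_1}}e^{\Omega_2}$.
\smallskip

3. The fact that $\ol{\pi(v)}$ generates a group for finitely supported $v$, proved at the start of the sixth step, is a variant of the results of~\cite{JM,DtE}. Differentiating products of operators along paths in a Lie group is also a standard method there. Merigon~\cite{Merigon} extended that method to unitary representations of Banach--Lie algebras. He assumes a domain invariant under the Lie algebra, and essential skew self-adjointness on subspaces that together span it. Theorem~\ref{thm:rep} holds in Banach spaces and makes neither assumption.
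\smallskip

4. We do not decide whether the dense range condition in Theorem~\ref{thm:rep}(ii) can be removed. We also make no claim about the Magnus series when the commutators do not terminate.

\section{An application to perturbed Segal field operators}

We use the Gaussian representation of Fock space; see~\cite{Janson} for the facts recalled here. Let $(\varphi(f))_{f \in \mathfrak h}$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak h$, and let $X=L^2$ of the probability space it generates. Polynomials in the $\varphi(f)$ are dense in $X$. Let $N$ be the number operator and $\partial_h$ the derivative in the direction $h\in\mathfrak h$. The operator $\partial_h$ lowers the chaos order by one and satisfies $\norm{\partial_hF}_2 \le \norm{h}\|N^{1/2}F\|_2$.

By the Cameron--Martin theorem, the substitution $\varphi(f) \mapsto \varphi(f)+\scprd{f,h}$ defines an automorphism $\theta_h$ of the algebra of random variables, continuous for convergence in probability. The operators $T_h := e^{-\varphi(h)/2-\norm{h}^2/4}\theta_h$ form a strongly continuous unitary representation of $\mathfrak h$ that preserves $\bigcap_{r<\infty}L^r$.

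Let $\mathcal F$ be the space of real random variables lying in $D(c^N)$ for some $c>1$. Nelson's hypercontractive estimate $\norm{F}_{1+c} \le \|c^{N/2}F\|_2$ and the inequality $n^k \le k!\,c^n(\log c)^{-k}$ give
\begin{align} \label{hyper}
\norm{\partial_{h_1} \dotsb \partial_{h_k}F}_{1+c} \le \big\| c^{N/2}\partial_{h_1} \dotsb \partial_{h_k}F \big\|_2 \le \frac{\sqrt{k!}}{(\log c)^{k/2}} \norm{h_1} \dotsb \norm{h_k} \big\| c^NF \big\|_2.
\end{align}
So $\mathcal F$ is invariant under $\partial_h$ and $\theta_h$, and Taylor's formula $\theta_hF = \sum_j \partial_h^jF/j!$ extends from polynomials to $D(c^N)$, with convergence in $L^{1+c}$. For $F \in \mathcal F$,
\[
E_{h,F}(\tau) := \exp\Big( i\int_0^\tau \theta_{\sigma h}F \, d\sigma \Big) T_{\tau h} \qquad (\tau \in \R)
\]
is a strongly continuous unitary group. The exponential factor is differentiable at $\tau=0$ in some $L^r$ with $r>2$, with derivative $iF$. Hence the generator $G(h,F)$ of this group acts on polynomials as
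\[
\partial_h - \varphi(h)/2 + iF.
\]
For $F=\varphi(f)$ these operators are $i$ times the Segal field operators treated in~\cite[Corollary~3.1]{Schmid}. We can now allow nonlinear, and also non-polynomial, $F$.

\begin{cor}
Set $A(t) := G(h_t,F_t)$ and suppose that $t \mapsto h_t \in \mathfrak h$ and $t \mapsto c^NF_t \in L^2$ are continuous for some $c>1$. For $k \ge 1$ let $C^{(k)}(t_0,\dots,t_k)$ be the maximal operator of multiplication by
\[
i(-1)^{k-1} \, \partial_{h_{t_k}} \dotsb \partial_{h_{t_2}} \big( \partial_{h_{t_0}}F_{t_1} - \partial_{h_{t_1}}F_{t_0} \big).
\]
Then $Y_\infty$ contains all polynomials, and there is a unique evolution system $U$ for $A$ on $Y_\infty$. If all $F_t$ have chaos order at most $p$, then $\Omega_1+\dots+\Omega_{p+1}$ is essentially skew self-adjoint on $\Yo$ and~\eqref{magnus} holds.
\end{cor}

\begin{proof}
By~\eqref{hyper} and H\"older's inequality, every polynomial $y$ lies in $\Yo$ and satisfies $m_k(y) \le c_y^{k+1}\sqrt{k!}$. Thus $y \in Y_\infty$. If the chaos order is at most $p$, then $C^{(k)}=0$ for $k>p$. By Theorems~\ref{thm:wp} and~\ref{thm:rep}(i), it only remains to verify~\eqref{rel}.

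Let $y \in \Yo$ and $0 \le \tau<R(y)$. For a multiplication operator $H$ we have $e^{-A(t)\tau}He^{A(t)\tau} = \theta_{-\tau h_t}H$. For $k \ge 1$, the series in~\eqref{rel} converges in $L^2$, and by Taylor's formula it converges in probability to $(\theta_{-\tau h_t}C^{(k)}(\ul r))y$. This proves~\eqref{rel} for $k \ge 1$.

For $k=0$, multiplying out the groups gives
\begin{gather*}
e^{-A(t)\tau}E_{h_r,F_r}(\cdot)\,e^{A(t)\tau} = E_{h_r,F_r+H}(\cdot), \\
H := \theta_{-\tau h_t}F_r - F_r + \int_0^\tau \theta_{-\sigma h_t}\partial_{h_r}F_t \, d\sigma \in \mathcal F.
\end{gather*}
Taylor's formula shows that $iH = \sum_{j \ge 1} \tau^j C^{(j)}(r,t,\dots,t)/j!$, and $Hy \in L^2$ as before. So it suffices to prove
\[
G(h,F)+iH \subset G(h,F+H) \qquad (h\in\mathfrak h,\ F,H \in \mathcal F).
\]
The space $\mathcal D := D(G(h,F+H)) \cap \bigcap_{r<\infty}L^r$ is dense and invariant under $E_{h,F+H}$, so it is a core. Let $\psi \in \mathcal D$ and $y \in D(G(h,F)) \cap D(H)$, and put $J(\sigma) := \int_0^\sigma \theta_{\rho h}H \, d\rho$. Differentiating
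\[
\scprd{E_{h,F+H}(-\sigma)\psi,y} = \big\langle e^{-iJ(\sigma)}\psi, E_{h,F}(\sigma)y \big\rangle
\]
at $\sigma=0$ gives $-\scprd{G(h,F+H)\psi,y} = \scprd{\psi,(G(h,F)+iH)y}$. Since $G(h,F+H)$ is skew self-adjoint, the inclusion follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BLM} K. Beauchard, J. Le Borgne, F. Marbach: On expansions for nonlinear systems, error estimates and convergence issues. arXiv:2012.15653.

\bibitem{BHLR} D. Burgarth, R. Hillier, D. Lonigro, L. Richter: The Floquet--Magnus expansion of unbounded operators. arXiv:2605.23734.

\bibitem{Chen} K.-T. Chen: Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. Ann. of Math. 65 (1957), 163--178.

\bibitem{DtE} D. Di Giorgio, A. F. M. ter Elst: On multi-commutators and sums of squares of generators of one parameter groups. J. Operator Theory 56 (2006), 89--110.

\bibitem{EN} K.-J. Engel, R. Nagel: One-parameter semigroups for linear evolution equations. Springer, 2000.

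\bibitem{Garding} L. G\aa rding: Note on continuous representations of Lie groups. Proc. Nat. Acad. Sci. USA 33 (1947), 331--332.

\bibitem{Goldstein} J. A. Goldstein: Abstract evolution equations. Trans. Amer. Math. Soc. 141 (1969), 159--185.

\bibitem{Janson} S. Janson: Gaussian Hilbert spaces. Cambridge University Press, 1997.

\bibitem{JM} P. E. T. Jorgensen, R. T. Moore: Operator commutation relations. Reidel, 1984.

\bibitem{Kato} T. Kato: Linear evolution equations of ``hyperbolic'' type. J. Fac. Sci. Univ. Tokyo 17 (1970), 241--258.

\bibitem{Krener} A. J. Krener: A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. SIAM J. Control 12 (1974), 43--52.

\bibitem{Magnus} W. Magnus: On the exponential solution of differential equations for a linear operator. Comm. Pure Appl. Math. 7 (1954), 649--673.

\bibitem{Merigon} S. Merigon: Integrating representations of Banach--Lie algebras. arXiv:1003.0999.

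\bibitem{MP} B. Mielnik, J. Pleba\'nski: Combinatorial approach to Baker--Campbell--Hausdorff exponents. Ann. Inst. H. Poincar\'e A 12 (1970), 215--254.

\bibitem{Nelson} E. Nelson: Analytic vectors. Ann. of Math. 70 (1959), 572--615.

\bibitem{NS} G. Nickel, R. Schnaubelt: An extension of Kato's stability condition for nonautonomous Cauchy problems. Taiwanese J. Math. 2 (1998), 483--496.

\bibitem{Ovs} L. V. Ovsyannikov: A singular operator in a scale of Banach spaces. Dokl. Akad. Nauk SSSR 163 (1965), 819--822.

\bibitem{Reu} C. Reutenauer: Free Lie algebras. Oxford University Press, 1993.

\bibitem{Schmid} J. Schmid: Well-posedness of non-autonomous linear evolution equations for generators whose commutators are scalar. J. Evol. Equ. 16 (2016), 21--50; arXiv:1411.0857.

\bibitem{Strichartz} R. S. Strichartz: The Campbell--Baker--Hausdorff--Dynkin formula and solutions of differential equations. J. Funct. Anal. 72 (1987), 320--345.

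\bibitem{Wilcox} R. M. Wilcox: Exponential operators and parameter differentiation in quantum physics. J. Math. Phys. 8 (1967), 962--982.

\end{thebibliography}

\end{document}
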